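\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\OPT}{\mathrm{OPT}}

\allowdisplaybreaks

\title{On Near-Optimal Online Unconstrained Submodular Maximization\\
with Preemption via Randomly Shifted Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
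In online unconstrained submodular maximization with preemption, elements arrive one at a time, and an algorithm maintains a set that should have large value under a non-negative submodular function. It may discard elements whenever it likes, but can never take one back. Buchbinder, Feldman and Schwartz introduced the problem and gave a $1/e$-competitive algorithm, whereas polynomially many value queries cannot beat $1/2$ even offline. We give a polynomial-time algorithm with competitive ratio $2\tanh(1/4)-\varepsilon$, where $2\tanh(1/4)>0.4898$. This shrinks the gap between the two bounds from $0.132$ to less than $0.011$; whether $1/2$ is attainable remains open. The algorithm keeps each element with one of three probabilities, which share a random offset. Its analysis rests on a new inequality for the multilinear extension, whose error terms are averages of marginal values and hence can only decrease as elements arrive.
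\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
\label{sec:intro}

Here are three selection tasks in which a choice can be withdrawn but a refusal is final:
1) keeping a list of options that may interfere with one another, when an option lapses once it is released,
2) retaining informative and non-redundant records from a data stream, when a deleted record cannot be recovered,
and 3) maintaining the source side of a large directed cut, when vertices are offered one by one and can leave that side but not rejoin it.
None of these tasks needs a budget to be difficult, since holding more elements can lower the value.

A common model for such objectives is a non-negative \emph{submodular} function, that is, a function $f:2^N\to\R_{\geq 0}$ with
\[
f(A)+f(B)\geq f(A\cup B)+f(A\cap B)\qquad\text{for all }A,B\subseteq N.
\]
Buchbinder, Feldman and Schwartz~\cite{BFS15} formulated the corresponding online problem. The elements of $N$ arrive in an adversarial order. On each arrival, the algorithm accepts or rejects the new element, and may \emph{preempt} (discard) elements that it accepted earlier. At every time, its set is compared with the best subset of the elements seen so far.

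The offline problem is well understood. A uniformly random subset is a $1/4$-approximation~\cite{FMV11}, the double greedy algorithm is a $1/2$-approximation~\cite{BFNS15}, and any constant above $1/2$ requires exponentially many value queries~\cite{FMV11}. The random subset can be maintained online. The double greedy algorithm, however, starts from the whole ground set, and rerunning it after an arrival can bring back elements that were already discarded. With preemption, the algorithm of~\cite{BFS15} achieves the ratio $1/e$. To our knowledge this is the best published guarantee, so the optimal ratio of an efficient algorithm has been known only to lie between $1/e$ and $1/2$.

\begin{table}[ht]
\renewcommand\arraystretch{1.4}
\centering
\begin{tabular}{|l|c|c|}
\hline
Result & Ratio & Reference\\
\hline
Uniformly random subset & $0.25$ & \cite{FMV11}\\
\hline
Previous algorithm with preemption & $1/e\approx 0.3679$ & \cite{BFS15}\\
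\hline
Our algorithm & $\mathbf{2\tanh(1/4)\approx 0.4898}$ & Theorems~\ref{thm:main} and~\ref{thm:poly}\\
\hline
Limit for polynomially many queries & $0.5$ & \cite{FMV11}\\
\hline
\end{tabular}
\caption{Bounds for online unconstrained submodular maximization with preemption. Arbitrarily small additive errors are omitted.}
\label{table:results}
\end{table}

\subsection{Our contributions}

We close more than $92\%$ of this gap; see Table~\ref{table:results}. Our first result assumes that the multilinear extension of $f$ (Definition~\ref{def:mul}) can be evaluated exactly.

\begin{theorem}[\textbf{Informal, see Theorem~\ref{thm:main}}]
Online unconstrained submodular maximization with preemption has a randomized algorithm with competitive ratio $2\tanh(1/4)=0.489837\ldots$
\end{theorem}

Once its random choices are fixed, the set held by this algorithm depends only on which elements have arrived, and not on their order. Our second result replaces exact evaluation by sampling, at an arbitrarily small cost.

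\begin{theorem}[\textbf{Informal, see Theorem~\ref{thm:poly}}]
For every $\varepsilon>0$, the ratio $2\tanh(1/4)-\varepsilon$ is achievable with a value oracle, in time polynomial in $t$ and $1/\varepsilon$ on the $t$-th arrival. The number of elements need not be known.
\end{theorem}

Thus an efficient algorithm loses less than $0.011$ in its ratio by having to work online with preemption. We stress that we do not determine the optimal ratio exactly: our results place it in $[2\tanh(1/4),\,1/2]$.

\subsection{Technical overview}
\label{sec:overview}

Our algorithms maintain a fractional solution and are analyzed through the multilinear extension $F$.

\paragraph{Preemption via decreasing probabilities.}
Give each element $u$ a uniformly random threshold, and keep $u$ while a number $x_u$ exceeds this threshold. The expected value of the resulting set is $F(\bx)$, and the process is legal as long as no $x_u$ ever increases. Now let $d_u(\theta)$ be the expected marginal value of $u$ with respect to a random sample, of density $\theta$, of the other elements seen so far. Submodularity makes the whole curve $d_u$ move down when an element arrives. Therefore any rule that computes $x_u$ as a non-decreasing function of the curve $d_u$ is an online algorithm with preemption.

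\paragraph{Challenges in using marginal curves.}
There are two obstacles to getting close to $1/2$ with such a rule.
\begin{enumerate}
\item The curves describe the gradient of $F$ only on the diagonal of the cube, while the output $\bx$ and the optimal set $O$ are far from the diagonal. Gradients at points that depend on $\bx$ would be more informative, but they can increase when other elements are dropped.
\item When $\bx$ is compared with $O$, an element is charged for the mass it lacks if it belongs to $O$, and is credited with the mass it has otherwise. The natural bounds for the charge and the credit read $d_u$ at different densities. Since $d_u$ need not be linear, there may be no value of $x_u$ that is safe in both cases.
\end{enumerate}

\paragraph{Technical idea: Shifted levels and pairs of auxiliary paths.}
For the first obstacle, we use only the probabilities $\ell-\Delta$, $\ell$ and $\ell+\Delta$, where $\Delta=\tanh(1/4)$. The level $\ell$ is shared by all elements and is uniform on the interval of length $\Delta$ centered at $1/2$. Each of the two steps between consecutive levels contributes $\Delta f(O)$ to a lower bound on $F(\bx)$. After averaging over $\ell$, the charge and the credit of an element become averages of $d_u$ over two windows, which have the same center but different widths.

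For the second obstacle, we move from $\bx$ toward $O$ along two auxiliary paths at once. The paths separate symmetrically in a non-negative direction, so by concavity their separation cannot increase the average value of $F$. By choosing the speed at which each element moves along the paths, we may smooth its curve $d_u$ over a window whose width is chosen for that element (Lemma~\ref{lmm:step}). We smooth the charge by the window of the credit, and the credit by the window of the charge. Convolution is commutative, so both are then multiples of a single number, the \emph{score} of the element. The algorithm makes this score zero, or gives it a harmless sign. The score is an average of $d_u$ with non-negative weights, which is what makes the rule monotone.

\paragraph{Comparison with existing approaches.}
Bounding the loss along auxiliary solutions between the output and the optimum is the method behind double greedy~\cite{BFNS15}; a continuous form for multilinear extensions appears in~\cite{HWZ21}. Choosing each element with a probability that depends only on its own marginal values generalizes the \emph{oblivious} algorithms for maximum directed cut~\cite{Tre98,FJ15,HSV24}, and Feige and Jozeph~\cite{FJ15} also considered random mixtures of such rules. Our main inequality (Lemma~\ref{lmm:compare}) has the shape of the linear comparisons in~\cite{PA24,AD26}. The additional feature that we need is that the coefficient of each element is independent of the decisions on all other elements, and decreases when the ground set grows.

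\subsection{Other related works}
\label{sec:related}

Preemption, also called free disposal, has been studied under cardinality and matroid constraints as well~\cite{BFS15,CHJKT17}. Other models of unconstrained maximization over time do not make a refusal final. These include no-regret learning over a sequence of functions~\cite{RW18} and the fully dynamic model~\cite{Haj26}. In the submodular secretary problem~\cite{ABHM26}, all decisions are final but the order is random.

\paragraph{Concurrent work.}
A recent manuscript~\cite{NA26} studies \emph{offline} algorithms that fix all their queries in advance. It gives a $(\sqrt2-1)$-approximation and an upper bound of $0.4955$ for such non-adaptive algorithms, and it announces that their optimal ratio is $2(\sqrt{39}-6)\approx 0.489996$. We know the last result only from this announcement and do not use it. A non-adaptive algorithm need not be legal online, because it may select an element that it rejected on a smaller ground set. The queries of our algorithms are non-adaptive, so the announced bound implies that our ratio is within $0.0002$ of the best possible for efficient algorithms of this kind.

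\section{Preliminaries}
\label{sec:pre}

We define the online problem and then the continuous objects used to solve it. For $u\notin S$, write $f(u\mid S)=f(S\cup\{u\})-f(S)$. The indicator vector of a set $A$ is $\one_A$, the all-ones vector is $\one$, and $\one[\cdot]$ is the indicator of an event. Vectors are compared coordinatewise. Arithmetic on real numbers and drawing a uniform number from $[0,1]$ take unit time.

\paragraph{Online maximization with preemption.}
An instance consists of a sequence of distinct elements $u_1,\ldots,u_n$ and a non-negative submodular function $f$ on them. It is fixed before the algorithm makes any random choice. Let $N_t=\{u_1,\ldots,u_t\}$ and $\OPT_t=\max_{S\subseteq N_t}f(S)$.

\begin{problem}[\textbf{Online unconstrained submodular maximization with preemption~\cite{BFS15}}]
\label{prob}
The algorithm does not know $n$ and starts with $S_0=\emptyset$. When $u_t$ arrives, it may query $f$ on subsets of $N_t$, and must then choose $S_t\subseteq S_{t-1}\cup\{u_t\}$. It is \emph{$c$-competitive} if $\EE[f(S_t)]\geq c\cdot\OPT_t$ for every instance and every $t$.
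\end{problem}

\paragraph{Multilinear extension and marginal curves.}
Both objects refer only to the elements that have arrived.

\begin{definition}[\textbf{Multilinear extension~\cite{CCPV11}}]
\label{def:mul}
For $\bx\in[0,1]^{N_t}$, let $R(\bx)$ contain each $u\in N_t$ independently with probability $x_u$. The multilinear extension at time $t$ is the polynomial $F^t(\bx)=\EE[f(R(\bx))]$.
\end{definition}

\begin{definition}[\textbf{Marginal curves}]
\label{def:curve}
The marginal curve of $u\in N_t$ at time $t$ is
\[
d^t_u(\theta)=\partial_uF^t(\theta\one)=\EE\big[f(u\mid R(\theta\one)\setminus\{u\})\big],\qquad\theta\in[0,1].
\]
\end{definition}

We drop the superscript $t$ when the time is fixed.

\paragraph{Constants.}
Throughout the paper,
\[
\Delta=\tanh(1/4)=0.244918\ldots,\qquad \alpha=2\Delta,\qquad a=\frac{1-\Delta}{2}.
\]
The interval $[a,1-a]$ has length $\Delta$. Since $\Delta<1/4$, we have $a>3\Delta/2$, and therefore
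\begin{equation}
\label{eq:room}
0<\ell-\tfrac32\Delta\quad\text{and}\quad \ell+\tfrac32\Delta<1\qquad\text{for all }\ell\in[a,1-a].
\end{equation}

\section{Results with exact marginal curves}
\label{sec:exact}

In this section the algorithm may use the curves $d^t_u$ exactly. They are determined by the values of $f$ on subsets of $N_t$, although computing them can take exponentially many queries.

\begin{theorem}[\textbf{Main theorem I}]
\label{thm:main}
Algorithm~\ref{alg:main} is an online algorithm for Problem~\ref{prob}, and it is $\alpha$-competitive for $\alpha=2\tanh(1/4)$.
\end{theorem}

Section~\ref{sec:score} defines the scores and Section~\ref{sec:alg} states the algorithm. The analysis is in Sections~\ref{sec:analysis} and~\ref{sec:step}.

\subsection{Scores of elements}
\label{sec:score}

Each element will have a \emph{state} $\lambda\in[0,1]$, and a larger state will mean a larger probability of being kept. The score evaluates a proposed state.

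\begin{definition}[\textbf{Scores}]
\label{def:score}
Let $U$ and $U'$ be independent and uniform on $[-1,1]$. For $\lambda\in[0,1]$, put
\[
\Theta_\lambda=a+\Delta\lambda+\Delta\lambda U+\Delta(1-\lambda)U'.
\]
The score of $u\in N_t$ in state $\lambda$ at time $t$ is $Q^t_u(\lambda)=\EE[d^t_u(\Theta_\lambda)]$.
\end{definition}

The variable $\Theta_\lambda$ lies in $[a-\Delta,1-a+\Delta]\subset[0,1]$, so the score is well defined. One of its two independent uniform summands ranges over an interval of length at least $\Delta$. Hence
\begin{equation}
\label{eq:density}
\Theta_\lambda\text{ has a density that is at most }1/\Delta.
\end{equation}
The next lemma collects the basic facts that we use. Its first two items are standard~\cite{CCPV11}, and all items are proved in Appendix~\ref{app:property}.

\begin{lemma}[\textbf{Properties of the extension and the scores}]
\label{lmm:properties}
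The following hold for every time $t$ and every $u\in N_t$.
\begin{itemize}
\item (Decreasing gradient) If $\bx\leq\by$, then $\partial_uF^t(\bx)\geq\partial_uF^t(\by)$.
\item (Directional concavity) If $\bx\leq\by$, then $F^t$ is concave on the segment between $\bx$ and $\by$.
\item (Decay under arrivals) If $t<n$, then $Q^{t+1}_u(\lambda)\leq Q^t_u(\lambda)$ for all $\lambda\in[0,1]$.
\item (Lipschitz continuity) $|Q^t_u(\lambda)-Q^t_u(\lambda')|\leq 12\,\OPT_t\,|\lambda-\lambda'|$ for all $\lambda,\lambda'\in[0,1]$.
\end{itemize}
\end{lemma}

\subsection{Our algorithm}
\label{sec:alg}

Given an offset $\omega\in[0,1]$, let $\ell=a+\Delta\omega$, and convert a state to a probability by the map
\begin{equation}
\label{eq:h}
h_\omega(\lambda)=
\begin{cases}
\ell-\Delta, & 2\lambda\leq\omega,\\
\ell, & \omega<2\lambda\leq 1+\omega,\\
\ell+\Delta, & 1+\omega<2\lambda.
\end{cases}
\end{equation}
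This map is non-decreasing, and it takes values in $[0,1]$ by~\eqref{eq:room}. We apply it to vectors coordinatewise. Algorithm~\ref{alg:main} gives each element the largest state whose score is non-negative, and then rounds with thresholds that never change. The maximum in the algorithm exists because $Q^t_u$ is continuous.

\begin{algorithm}[ht]
\caption{Shifted levels with exact marginal curves}
\label{alg:main}
\DontPrintSemicolon
Draw $\omega$ uniformly from $[0,1]$.\;
\For{each arrival $u_t$}{
  Draw a threshold $\zeta_{u_t}$ uniformly from $[0,1]$, independently of everything else.\;
  \For{$u\in N_t$}{
    $\lambda_u(t)\leftarrow\max\big(\{0\}\cup\{\lambda\in[0,1]:Q^t_u(\lambda)\geq0\}\big)$.\;
  }
  $S_t\leftarrow\{u\in N_t:\zeta_u<h_\omega(\lambda_u(t))\}$.\;
}
\end{algorithm}

For an example, let $f$ be the cut function of one undirected edge. Once both endpoints have arrived, each has the curve $1-2\theta$, the score $\Delta(1-2\lambda)$ and the state $1/2$. Each is then kept with probability $\ell$, and the expected value is $\EE[2\ell(1-\ell)]=1/2-\Delta^2/6\approx0.49000$. So Theorem~\ref{thm:main} gives the ratio of this algorithm to within $0.0002$.

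\subsection{Proof of Theorem~\ref{thm:main}: Competitive analysis of Algorithm~\ref{alg:main}}
\label{sec:analysis}

The theorem follows from one inequality. It holds for arbitrary states, which will also let us use it in Section~\ref{sec:poly}. Fix a time $t$ and write $N=N_t$.

\begin{lemma}[\textbf{Comparison inequality}]
\label{lmm:compare}
For every $\blam\in[0,1]^N$ and every $O\subseteq N$, with $\omega$ uniform on $[0,1]$,
\[
\EE_\omega\big[F(h_\omega(\blam))\big]\;\geq\;\alpha\Big(f(O)+\sum_{v\in N\setminus O}\lambda_vQ_v(\lambda_v)-\sum_{u\in O}(1-\lambda_u)Q_u(\lambda_u)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By decay under arrivals, $\lambda_u(t+1)\leq\lambda_u(t)$ for every $u\in N_t$. Since $h_\omega$ is non-decreasing and the thresholds are fixed, $S_{t+1}\subseteq S_t\cup\{u_{t+1}\}$. Thus the algorithm is legal.

Fix $t$, let $O\subseteq N_t$ be optimal, and write $\lambda_u=\lambda_u(t)$. If $\lambda_u>0$, then $Q_u(\lambda_u)\geq0$ by definition. If $\lambda_u<1$, then $Q_u$ is negative on $(\lambda_u,1]$, so $Q_u(\lambda_u)\leq0$ by continuity. Every element therefore satisfies both $\lambda_uQ_u(\lambda_u)\geq0$ and $(1-\lambda_u)Q_u(\lambda_u)\leq0$. The states are deterministic, and given $\omega$, the set $S_t$ is distributed as $R(h_\omega(\blam))$. Lemma~\ref{lmm:compare} now gives $\EE[f(S_t)]\geq\alpha f(O)$.
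\end{proof}

To prove Lemma~\ref{lmm:compare}, we treat the two steps between the three levels separately. For a radius $\rho\geq0$ and $\theta\in[\rho,1-\rho]$, define the smoothed curve
\[
D_u(\theta,\rho)=\EE[d_u(\theta+\rho U)],\qquad U\text{ uniform on }[-1,1].
\]
The following lemma handles the lower step, and is proved in Section~\ref{sec:step}. Its point is that every element may have its own radius.

\begin{lemma}[\textbf{One step with smoothing}]
\label{lmm:step}
Let $\ell\in[a,1-a]$ and $O,L\subseteq N$. Choose any radii $\rho_u\in[0,\Delta/2]$ for $u\in O\cap L$, and $\rho_v\in[0,\Delta]$ for $v\in N\setminus(O\cup L)$. Then
\[
F(\ell\one-\Delta\one_L)\;\geq\;\Big(1-\frac{\Delta}{\ell}\Big)F(\ell\one)+\Delta f(O)
+\Delta\sum_{v\in N\setminus(O\cup L)}D_v(\ell,\rho_v)-\Delta\sum_{u\in O\cap L}D_u(\ell-\Delta,\rho_u).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lmm:compare}]
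We first fix $\omega$. Let $\ell=a+\Delta\omega$ and
\[
L=\{u\in N:2\lambda_u\leq\omega\},\qquad H=\{u\in N:2\lambda_u>1+\omega\}.
\]
These sets are disjoint, and $\bx:=h_\omega(\blam)=\ell\one-\Delta\one_L+\Delta\one_H$. Since the gradient is decreasing, adding $\Delta\one_H$ gains at least as much at $\ell\one-\Delta\one_L$ as at $\ell\one$. That is,
\begin{equation}
\label{eq:split}
F(\bx)\geq F(\ell\one-\Delta\one_L)+F(\ell\one+\Delta\one_H)-F(\ell\one).
\end{equation}
We use the following radii, which do not depend on $\omega$:
\[
\rho_u=\Delta\lambda_u\quad(u\in O),\qquad\qquad\rho_v=\Delta(1-\lambda_v)\quad(v\in N\setminus O).
\]
All of them are at most $\Delta$. States are at most $1/2$ on $L$ and exceed $1/2$ on $H$, so the radii are at most $\Delta/2$ on $O\cap L$ and on $H\setminus O$.

Lemma~\ref{lmm:step} bounds the first term on the right of~\eqref{eq:split}. For the second term, consider the non-negative submodular function $S\mapsto f(N\setminus S)$. Its multilinear extension is $\by\mapsto F(\one-\by)$, and its marginal curves are $\theta\mapsto-d_u(1-\theta)$. Apply Lemma~\ref{lmm:step} to this function, with $1-\ell$, $N\setminus O$ and $H$ in place of $\ell$, $O$ and $L$. As $U$ is symmetric, we obtain
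\[
F(\ell\one+\Delta\one_H)\geq\Big(1-\frac{\Delta}{1-\ell}\Big)F(\ell\one)+\Delta f(O)
-\Delta\sum_{u\in O\setminus H}D_u(\ell,\rho_u)+\Delta\sum_{v\in H\setminus O}D_v(\ell+\Delta,\rho_v).
\]
Substituting both bounds into~\eqref{eq:split} gives
\begin{equation}
\label{eq:fixed}
F(\bx)\geq\alpha f(O)+c(\ell)F(\ell\one)+\sum_{v\in N\setminus O}G_v-\sum_{u\in O}C_u,
\end{equation}
where $c(\ell)=1-\frac{\Delta}{\ell(1-\ell)}$, and the credits $G_v$ and charges $C_u$ are
\begin{align*}
G_v&=\Delta\,\one[\omega<2\lambda_v]\,D_v(\ell,\rho_v)+\Delta\,\one[1+\omega<2\lambda_v]\,D_v(\ell+\Delta,\rho_v),\\
C_u&=\Delta\,\one[\omega\geq2\lambda_u]\,D_u(\ell-\Delta,\rho_u)+\Delta\,\one[1+\omega\geq2\lambda_u]\,D_u(\ell,\rho_u).
\end{align*}
(A term whose indicator is zero is omitted.) We now average the last three terms of~\eqref{eq:fixed} over $\omega$.

\paragraph{The credits.}
Substitute $\tau=\omega$ in the first term of $G_v$ and $\tau=1+\omega$ in the second. This yields
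\[
\EE_\omega[G_v]=\Delta\int_0^{2\lambda_v}D_v(a+\Delta\tau,\rho_v)\,d\tau
=\alpha\lambda_v\,\EE\big[D_v(a+\Delta\lambda_v+\Delta\lambda_vU,\ \rho_v)\big]
=\alpha\lambda_vQ_v(\lambda_v).
\]
The last equality holds because smoothing with radius $\rho_v$ adds the independent term $\Delta(1-\lambda_v)U'$ to the argument of $d_v$.

\paragraph{The charges.}
The same two substitutions in $C_u$ yield
\begin{align*}
\EE_\omega[C_u]&=\Delta\int_{2\lambda_u}^{2}D_u(a-\Delta+\Delta\tau,\rho_u)\,d\tau\\
&=\alpha(1-\lambda_u)\,\EE\big[D_u(a+\Delta\lambda_u+\Delta(1-\lambda_u)U',\ \rho_u)\big]
=\alpha(1-\lambda_u)Q_u(\lambda_u).
\end{align*}
This time, smoothing with radius $\rho_u$ supplies the missing term $\Delta\lambda_uU$.

\paragraph{The diagonal term.}
The level $\ell$ is uniform on $[a,1-a]$, with density $1/\Delta$. Our choice of $\Delta$ gives
\[
\EE[c(\ell)]=1-\int_a^{1-a}\frac{d\ell}{\ell(1-\ell)}=1-2\ln\frac{1+\Delta}{1-\Delta}=1-4\operatorname{artanh}\Delta=0.
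\]
Let $\varphi(\ell)=\frac12\big(F(\ell\one)+F((1-\ell)\one)\big)$. This function is concave and symmetric about $1/2$, so it is a non-increasing function of $|\ell-1/2|$. The function $c$ is also a non-increasing function of $|\ell-1/2|$. By symmetry and Chebyshev's inequality for two similarly ordered functions,
\[
\EE[c(\ell)F(\ell\one)]=\EE[c(\ell)\varphi(\ell)]\geq\EE[c(\ell)]\cdot\EE[\varphi(\ell)]=0.
\]
Taking expectations in~\eqref{eq:fixed} and inserting these three computations proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:step}: Smoothing along pairs of paths}
\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lmm:step}]
The function $D_u$ is continuous in the radius, so we may assume that all radii are positive. Let
\[
A=O\cap L,\qquad B=L\setminus O,\qquad Y=N\setminus(O\cup L).
\]
We go from $\ell\one-\Delta\one_L$ to multiples of $\one_O$ in three stages, which raise $A$, remove $B$, and remove $Y$. All paths below are continuous and piecewise linear, and they stay in the cube by~\eqref{eq:room}. Derivatives are taken away from their finitely many breakpoints.

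\paragraph{Stage 1: Raising $A$.}
For $r\in[0,\Delta/2]$, define two points $\bz^+(r)$ and $\bz^-(r)$ by
\[
z^{\pm}_u(r)=
\begin{cases}
\ell-\Delta+\Delta\min\{1,r/\rho_u\}, & u\in A,\\
\ell-\Delta\pm r, & u\in B,\\
\ell, & u\in N\setminus L.
\end{cases}
\]
Both paths start at $\ell\one-\Delta\one_L$, and $\bz^-(r)\leq\bz^+(r)$. Since $r\leq\Delta$ and $\rho_u\leq\Delta$, we have $\Delta\min\{1,r/\rho_u\}\geq r$. It follows that $\bz^\pm(r)\geq(\ell-\Delta\pm r)\one$. The decreasing gradient now gives, for every element $u$,
\[
\partial_uF(\bz^+(r))\leq\partial_uF(\bz^-(r))\qquad\text{and}\qquad\partial_uF(\bz^\pm(r))\leq d_u(\ell-\Delta\pm r).
\]
Let $\Psi(r)=\frac12\big(F(\bz^+(r))+F(\bz^-(r))\big)$. Using the first inequality on $B$ and the second on $A$,
\begin{align*}
\Psi'(r)&=\sum_{u\in B}\frac{\partial_uF(\bz^+(r))-\partial_uF(\bz^-(r))}{2}
+\sum_{u\in A:\,r<\rho_u}\frac{\Delta}{\rho_u}\cdot\frac{\partial_uF(\bz^+(r))+\partial_uF(\bz^-(r))}{2}\\
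&\leq\sum_{u\in A:\,r<\rho_u}\frac{\Delta}{\rho_u}\cdot\frac{d_u(\ell-\Delta+r)+d_u(\ell-\Delta-r)}{2}.
\end{align*}
Every $u\in A$ has $\rho_u\leq\Delta/2$, so integrating over $[0,\Delta/2]$ gives
\begin{equation}
\label{eq:stage1}
F(\ell\one-\Delta\one_L)=\Psi(0)\geq\Psi(\Delta/2)-\Delta\sum_{u\in A}D_u(\ell-\Delta,\rho_u).
\end{equation}

\paragraph{Stage 2: Removing $B$.}
The two paths end at $\ell\one-\frac12\Delta\one_B$ and $\ell\one-\frac32\Delta\one_B$. By directional concavity, every $\tau\in[0,\ell]$ satisfies
\[
F(\ell\one-\tau\one_B)\geq\Big(1-\frac{\tau}{\ell}\Big)F(\ell\one)+\frac{\tau}{\ell}F(\ell\one_{N\setminus B}).
\]
By~\eqref{eq:room}, we may take $\tau=\Delta/2$ and $\tau=3\Delta/2$. Averaging the two bounds, and noting that $N\setminus B=O\cup Y$, we get
\begin{equation}
\label{eq:stage2}
\Psi(\Delta/2)\geq\Big(1-\frac{\Delta}{\ell}\Big)F(\ell\one)+\frac{\Delta}{\ell}F(\ell\one_{O\cup Y}).
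\end{equation}

\paragraph{Stage 3: Removing $Y$.}
For $r\in[0,\Delta]$, define two points $\bw^+(r)$ and $\bw^-(r)$ by
\[
w^{\pm}_v(r)=
\begin{cases}
\ell\pm r, & v\in O,\\
\ell\max\{0,1-r/\rho_v\}, & v\in Y,\\
0, & v\in B.
\end{cases}
\]
Both paths start at $\ell\one_{O\cup Y}$, and $\bw^-(r)\leq\bw^+(r)$. Since $r\leq\ell$ and $\rho_v\leq\ell$, each coordinate outside $O$ is at most $\ell-r$. Hence $\bw^\pm(r)\leq(\ell\pm r)\one$, and every element $v$ satisfies
\[
\partial_vF(\bw^+(r))\leq\partial_vF(\bw^-(r))\qquad\text{and}\qquad\partial_vF(\bw^\pm(r))\geq d_v(\ell\pm r).
\]
Let $\Phi(r)=\frac12\big(F(\bw^+(r))+F(\bw^-(r))\big)$. Using the first inequality on $O$ and the second on $Y$,
\begin{align*}
\Phi'(r)&=\sum_{v\in O}\frac{\partial_vF(\bw^+(r))-\partial_vF(\bw^-(r))}{2}
-\sum_{v\in Y:\,r<\rho_v}\frac{\ell}{\rho_v}\cdot\frac{\partial_vF(\bw^+(r))+\partial_vF(\bw^-(r))}{2}\\
&\leq-\sum_{v\in Y:\,r<\rho_v}\frac{\ell}{\rho_v}\cdot\frac{d_v(\ell+r)+d_v(\ell-r)}{2}.
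\end{align*}
Every $v\in Y$ has $\rho_v\leq\Delta$, so the paths end at $(\ell\pm\Delta)\one_O$. Directional concavity and $f(\emptyset)\geq0$ imply $F(s\one_O)\geq sf(O)$ for $s\in[0,1]$, and thus $\Phi(\Delta)\geq\ell f(O)$. Integrating over $[0,\Delta]$ gives
\begin{equation}
\label{eq:stage3}
F(\ell\one_{O\cup Y})=\Phi(0)\geq\ell f(O)+\ell\sum_{v\in Y}D_v(\ell,\rho_v).
\end{equation}
The lemma follows by substituting~\eqref{eq:stage3} into~\eqref{eq:stage2}, and the result into~\eqref{eq:stage1}.
\end{proof}

\section{Results with polynomially many value queries}
\label{sec:poly}

We now replace the marginal curves by estimates computed from a value oracle.

\begin{theorem}[\textbf{Main theorem II}]
\label{thm:poly}
For every $\varepsilon\in(0,1)$, Algorithm~\ref{alg:poly} is a $(2\tanh(1/4)-\varepsilon)$-competitive algorithm for Problem~\ref{prob}. On the $t$-th arrival it makes $O(t^6/\varepsilon^2)$ value queries and runs in time polynomial in $t$ and $1/\varepsilon$. The queried sets do not depend on the answers of the oracle.
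\end{theorem}

Two points need care. Fresh samples could make an estimated score increase, so we reuse the same random marks at all times. Also, $n$ is unknown, so we give later elements higher precision, which makes the errors summable.

For the element $u=u_i$, let $K_u=\lceil20\,i^2/\varepsilon\rceil$. For each $j\in\{1,\ldots,K_u^2\}$ and each element $v\neq u$, let $\xi_{u,j,v}$ be an independent uniform mark in $[0,1]$. Define
\begin{equation}
\label{eq:estimate}
\widehat d^{\,t}_u(\theta)=\frac{1}{K_u^2}\sum_{j=1}^{K_u^2}f\big(u\mid\{v\in N_t\setminus\{u\}:\xi_{u,j,v}<\theta\}\big),
\qquad
\widehat Q^t_u(\lambda)=\EE_{\Theta_\lambda}\big[\widehat d^{\,t}_u(\Theta_\lambda)\big].
\end{equation}
The expectation here is over $\Theta_\lambda$ only, with the marks held fixed.

\begin{algorithm}[ht]
\caption{Shifted levels with sampled marginal curves}
\label{alg:poly}
\DontPrintSemicolon
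\SetKwInOut{Input}{Input}
\Input{A parameter $\varepsilon\in(0,1)$ and a value oracle for $f$.}
Draw $\omega$ uniformly from $[0,1]$.\;
\For{each arrival $u_t$}{
  Draw the threshold $\zeta_{u_t}$ and all marks $\xi_{u,j,v}$ with $u,v\in N_t$ that have not yet been drawn, independently and uniformly from $[0,1]$.\;
  \For{$u\in N_t$}{
    $\widehat\lambda_u(t)\leftarrow\max\big(\{0\}\cup\{\lambda\in\{\frac{1}{K_u},\frac{2}{K_u},\ldots,1\}:\widehat Q^t_u(\lambda)\geq0\}\big)$.\;
  }
  $S_t\leftarrow\{u\in N_t:\zeta_u<h_\omega(\widehat\lambda_u(t))\}$.\;
}
\end{algorithm}

\begin{lemma}[\textbf{Accuracy of the estimated scores}]
\label{lmm:accuracy}
Fix $t$ and $u\in N_t$, and let $e_u=\sup_{\lambda\in[0,1]}|\widehat Q^t_u(\lambda)-Q^t_u(\lambda)|$. Then $\EE[e_u]\leq5\,\OPT_t/K_u$.
\end{lemma}

\begin{proof}
On subsets of $N_t$ the function $f$ takes values in $[0,\OPT_t]$, so all its marginal values there lie in $[-\OPT_t,\OPT_t]$. For fixed $\theta$, the estimate $\widehat d^{\,t}_u(\theta)$ is an average of $K_u^2$ independent such marginal values, each with mean $d^t_u(\theta)$. Its standard deviation is therefore at most $\OPT_t/K_u$. By~\eqref{eq:density},
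\[
e_u\leq\frac1\Delta\int_0^1\big|\widehat d^{\,t}_u(\theta)-d^t_u(\theta)\big|\,d\theta.
\]
Taking expectations and using $1/\Delta<5$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We check legality, then the ratio, and then the running time.

\paragraph{Legality.}
Fix all random choices. For each $u$, $j$ and $\theta$, the set in~\eqref{eq:estimate} grows with $t$. By submodularity, $\widehat d^{\,t}_u(\theta)$ is non-increasing in $t$. The same then holds for $\widehat Q^t_u(\lambda)$, and for $\widehat\lambda_u(t)$ because the grid of $u$ is fixed. Hence $S_{t+1}\subseteq S_t\cup\{u_{t+1}\}$ in every execution.

\paragraph{Competitive ratio.}
Fix $t$, let $O\subseteq N_t$ be optimal, and condition on the marks. This fixes the states $\widehat\lambda_u=\widehat\lambda_u(t)$, while $\omega$ and the thresholds remain independent and uniform. If $\widehat\lambda_u>0$, then $\widehat Q_u(\widehat\lambda_u)\geq0$, so
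\[
Q_u(\widehat\lambda_u)\geq-e_u.
\]
If $\widehat\lambda_u<1$, then $\widehat Q_u(\widehat\lambda_u+1/K_u)<0$, so Lipschitz continuity (Lemma~\ref{lmm:properties}) gives
\[
Q_u(\widehat\lambda_u)\leq e_u+\frac{12\,\OPT_t}{K_u}.
\]
Applying Lemma~\ref{lmm:compare} to these states, we obtain
\[
\EE[f(S_t)\mid\text{marks}]\geq\alpha\,\OPT_t-\alpha\sum_{u\in N_t}\Big(e_u+\frac{12\,\OPT_t}{K_u}\Big).
\]
By Lemma~\ref{lmm:accuracy}, the expectation of the subtracted term is at most
\[
17\alpha\,\OPT_t\sum_{u\in N_t}\frac{1}{K_u}\leq\frac{17}{2}\cdot\frac{\varepsilon}{20}\cdot\frac{\pi^2}{6}\,\OPT_t\leq\varepsilon\,\OPT_t.
\]

\paragraph{Running time.}
For fixed $u$ and $j$, at most $t$ different sets occur in~\eqref{eq:estimate} as $\theta$ varies, and they are determined by the marks. So $\widehat d^{\,t}_u$ is a step function that can be computed with $2tK_u^2$ non-adaptive queries. Summing over $u\in N_t$ gives $O(t^6/\varepsilon^2)$ queries. The distribution function of $\Theta_\lambda$ is an explicit piecewise quadratic function with a constant number of pieces. Each of the $K_u$ required values of $\widehat Q^t_u$ can therefore be computed exactly in polynomial time.
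\end{proof}

\section{Conclusions and future works}

We showed that an efficient online algorithm with preemption can maintain an expected $0.4898$ fraction of the optimum of any non-negative submodular function, against the offline limit of $1/2$. The algorithm needs only the marginal value of each element with respect to random samples of the others.

The main remaining question is whether the ratio $1/2-\varepsilon$ can be achieved with polynomially many queries. By the upper bound in~\cite{NA26}, this would require adaptive queries, and the difficulty is to use them without ever needing a discarded element again. It would also be interesting to know how much unlimited computation helps, and whether the element-by-element smoothing of Lemma~\ref{lmm:step} is useful under constraints.

\appendix

\section{Proof of Lemma~\ref{lmm:properties}: Properties of the extension and the scores}
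\label{app:property}

We use submodularity in its equivalent form: $f(u\mid S)\geq f(u\mid T)$ whenever $S\subseteq T$ and $u\notin T$.

\paragraph{Decreasing gradient.}
The function $F^t$ is affine in $x_u$, so $\partial_uF^t(\bx)=\EE[f(u\mid R(\bx)\setminus\{u\})]$. If $\bx\leq\by$, sampling with common thresholds gives $R(\bx)\subseteq R(\by)$, and the claim follows from submodularity.

\paragraph{Directional concavity.}
The derivative of $s\mapsto F^t(\bx+s(\by-\bx))$ is $\sum_u(y_u-x_u)\,\partial_uF^t(\bx+s(\by-\bx))$. The coefficients $y_u-x_u$ are non-negative, so this is non-increasing in $s$ by the previous item.

\paragraph{Decay under arrivals.}
Let $R$ contain each element of $N_{t+1}\setminus\{u\}$ independently with probability $\theta$. Then
\[
d^{t+1}_u(\theta)=\EE[f(u\mid R)]\leq\EE[f(u\mid R\cap N_t)]=d^t_u(\theta).
\]
The distribution of $\Theta_\lambda$ does not depend on $t$, so the same inequality holds for the scores.

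\paragraph{Lipschitz continuity.}
Write $d=d^t_u$. This function is non-increasing, and it takes values in $[-\OPT_t,\OPT_t]$ because $0\leq f\leq\OPT_t$ on subsets of $N_t$. Extend it to $\R$ by the constant $d(0)$ on the left and the constant $d(1)$ on the right. If $\Theta_\lambda$ and $\Theta_{\lambda'}$ are built from the same $U$ and $U'$, then
\[
|\Theta_\lambda-\Theta_{\lambda'}|=\Delta\,|\lambda-\lambda'|\cdot|1+U-U'|\leq\eta,\qquad\text{where }\eta=3\Delta|\lambda-\lambda'|.
\]
So both $d(\Theta_\lambda)$ and $d(\Theta_{\lambda'})$ lie between $d(\Theta_\lambda+\eta)$ and $d(\Theta_\lambda-\eta)$. By~\eqref{eq:density},
\[
|Q^t_u(\lambda)-Q^t_u(\lambda')|
\leq\frac1\Delta\int_{\R}\big(d(\theta-\eta)-d(\theta+\eta)\big)\,d\theta
=\frac{2\eta}{\Delta}\big(d(0)-d(1)\big)
\leq12\,\OPT_t\,|\lambda-\lambda'|.
\]
This completes the proof of Lemma~\ref{lmm:properties}. \qed

\end{document}
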